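\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ep}{\varepsilon}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{On the Isoperimetric Profile and Bipartiteness Constant of Abelian Cayley Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a connected Cayley graph of an abelian group of order $n$ with generating set $S$, and let $h_v$ be the least edge expansion of a set of density at most $v$. Inequalities of Cheeger type place $h_v$ only somewhere between an eigenvalue gap and its square root. Our main result closes this gap for polynomially small sets. Give each character $\chi$ the value $\frac1{|S|}\sum_{s\in S}|\arg\chi(s)|$, and list these values as $\nu_1\le\dots\le\nu_n$. For fixed $0<\delta<\ep<1-\delta$ and large $n$ we show that
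$$c\,\delta\,h_{n^{-\ep+\delta}}\ \le\ \nu_{\lceil n^\ep\rceil}\ \le\ C\log(2/\delta)\,h_{n^{-\ep-\delta}},$$
where $c$ and $C$ are absolute constants and the degree is arbitrary. We also show that the Cheeger constant and the bipartiteness constant of $G$ can be approximated in time $\exp(O(n^\ep))$ within a factor depending only on $\ep$. This gives the subexponential algorithm asked for by d'Orsi, Jones, Ruotolo, Vadhan and Zhang. Whether polynomial time suffices remains open.
\end{abstract}

\section{Introduction}

The Cheeger inequalities $2h\ge 1-\lambda_2\ge\frac12h^2$ relate the edge expansion $h$ of a $d$-regular graph to the second eigenvalue of its normalized adjacency matrix. Trevisan \cite{Trevisan} and Bauer and Jost \cite{BJ} proved the same pair of inequalities for the bipartiteness constant $\beta$ and the gap $1+\lambda_n$. Arora, Barak and Steurer \cite{ABS} related $\lambda_k$, for $k$ a power of $n$, to the expansion of polynomially small sets. In each case the eigenvalue determines the combinatorial quantity only up to a square root.

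Moorman, Ralli and Tetali \cite{MRT} bounded $1+\lambda_n$ from below for non-bipartite Cayley graphs in terms of their expansion. Their bound has since been sharpened \cite{HL,Saha}, and two of their three open questions are answered in \cite{HL}. The remaining one asks for which graphs each side of the Cheeger inequalities is the truth. They point to abelian Cayley graphs, where Klartag et al.\ \cite{KKRT} proved $1-\lambda_2\le16dh^2$; see \cite{LMP} for signed graphs. This settles the matter for bounded degree. For growing degree it does not, as the hypercube has $1-\lambda_2=2h$.

The question also has an algorithmic form. Oveis Gharan and Trevisan \cite{OT} obtained an $O(\sqrt d)$-approximation of $h$ on abelian Cayley graphs, and Trevisan asked for a constant factor in polynomial time. D'Orsi et al.\ \cite{DJRVZ} gave a constant factor (even $1+\ep$) in time $n^{O(1)}\exp(d^{O(d)})$, which is subexponential for $d=o(\log n/\log\log n)$. They conjectured that Trevisan's question has a positive answer, and singled out a subexponential algorithm for all degrees as an open step. Stamoulis \cite{Stamoulis} showed that the semidefinite relaxation of \cite{ARV} is exact on groups of exponent at most four. On general graphs that relaxation gives the factor $O(\sqrt{\log n})$, and every constant factor was recently shown to be NP-hard \cite{OpenAI}. A conjecture of Steurer that would have given a constant factor in subexponential time is false \cite{EO}.

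\medskip

On an abelian Cayley graph, $1-\lambda_k$ is comparable to the $k$-th smallest \emph{second} moment of the angle of a character on a random generator. We show that expansion is governed by the \emph{first} moment. If $\nu_k$ is the $k$-th smallest first moment and $\Lambda=\log n/\log K$, then (see Theorem \ref{thm_profile})
$$\nu_{k+1}\le C\log(2\Lambda)\,h_{1/(kK)}\qquad\text{and}\qquad h_{K/k}\le C\Lambda\,\nu_k .$$
With $K=n^\delta$ both losses are constants. So for polynomially small sets this answers the question of \cite{MRT} for all abelian Cayley graphs: up to the slack $n^\delta$ in the size, expansion lies at the same end of the Cheeger range as $\nu_k$ does.

For sets of arbitrary size we obtain algorithms. In time $\exp(O(n^\ep))$ one can approximate $h$ within a factor $O(\log(2/\ep))$ (Theorem \ref{thm_cheeger}), and $\beta$ within a factor $O(\ep^{-1}\log(2/\ep))$ (Theorem \ref{thm_beta}). We do not obtain a constant factor in polynomial time.

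\medskip

The proofs go as follows. Sample a character $\xi$ from the Fourier distribution of a set with small boundary. Testing the set against the multiples of a generator $s$, an idea used in \cite[Proposition 3.3]{ANV}, shows that the angle of $\xi(s)$ has a tail of order $1/u$. Such a tail just fails to be integrable, and we must remove it.

The new step does this by filling a square array with independent samples and resampling the array conditionally on its row and column products. If $\xi$ has large entropy, many entries change. On the other hand, the quotient of the two arrays has trivial row and column products, so no single entry can carry much of its total angle. We may therefore discard the largest entry of each array, and the sum of the remaining entries is integrable. This resembles the null space property of sparse matrices in compressed sensing \cite{BGIKS}, and conditionally independent copies are a standard device of entropic additive combinatorics \cite{Tao}.

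If $\xi$ has small entropy, we guess the main Fourier coefficients of the set and repair the guess by a linear program, as in \cite{ABS,AL,DJRVZ}. The upper bound on $h_v$ and the algorithm for $\beta$ use the sparsifiers of Basu, Kothari, Meka and Tudose \cite{BKMT}. The other arguments are self-contained.

\medskip

Example \ref{ex_cube} shows that the loss in our upper bound on $h_v$ must grow with $\Lambda$. Example \ref{ex_tight} shows that the array argument cannot be improved using the tail bound alone.

\subsection{Notations}

Throughout, $X$ is an abelian group of order $n\ge2$, and $S=-S$ is a generating set of size $d$ with $0\notin S$. The Cayley graph $G$ has edges $x\sim x+s$. We write $\E_s$ for the average over $s\in S$. Norms and inner products are taken with respect to the uniform probability measure. The letters $c$ and $C$ denote positive absolute constants, and logarithms are natural.

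For $f:X\to\mathbb R$ put $f_y(x)=f(x+y)$, and
$$V(f)=\E_s\|f-f_s\|_1,\qquad V^+(f)=\E_s\|f+f_s\|_1 .$$
The expansion of a non-empty set $A$ is
$$h(A)=\frac{|\partial A|}{d|A|}=\frac{V(1_A)}{2\|1_A\|_1}.$$
The \emph{isoperimetric profile} is $h_v=\min\{h(A):0<|A|\le vn\}$, and $h=h_{1/2}$ is the Cheeger constant. For disjoint sets $L,R$, not both empty, Trevisan's bipartiteness ratio is
$$b(L,R)=\frac{V^+(1_L-1_R)}{2\|1_L-1_R\|_1},$$
and $\beta=\min b(L,R)$ is the bipartiteness constant.

For $|z|=1$ let $\angle z=|\arg z|\in[0,\pi]$, so that $\angle(zw)\le\angle z+\angle w$. For a character $\chi$ of $X$ let
$$N(\chi)=\E_s\angle\chi(s),$$
and let $0=\nu_1<\nu_2\le\dots\le\nu_n$ be the values of $N$. Since $1-\lambda_k$ is the $k$-th smallest value of $\E_s(1-\cos\angle\chi(s))$,
$$1-\lambda_k\le\nu_k\le\pi\sqrt{(1-\lambda_k)/2}.$$

The \emph{spectral sample} of a set $A$ of density $v>0$ is the random character $\xi$ with $\Pr(\xi=\chi)=|\langle1_A,\chi\rangle|^2/v$. None of these probabilities exceeds $v$.

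Our algorithms receive $X$ as a product of cyclic groups, together with $S$. We ignore the routine matter of computing characters to polynomial precision, which affects only the absolute constants.

\section{Results}

We begin with three lemmas that make no use of the group structure. We then prove the two-sided estimate for $h_v$ and derive the algorithms.

\subsection{General results}

\begin{lemma}\label{lem_threshold}
Let $\psi$ be a non-zero real function on $X$.
\begin{enumerate}
\item If $\psi\ge0$, some set $A=\{\psi>t\}$ with $t\ge0$ has $h(A)\le V(\psi)/(2\|\psi\|_1)$.
\item If $\psi$ has mean zero, some level set of $\psi$, or its complement, is a set $A$ with $|A|\le n/2$ and $h(A)\le V(\psi)/\|\psi\|_1$.
\item For some $t\ge0$, $b(\{\psi>t\},\{\psi<-t\})\le V^+(\psi)/(2\|\psi\|_1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $V(\psi)=\int V(1_{\psi>t})\,dt$, which gives Item 1. Let $v_t$ be the density of $\{\psi>t\}$ and let $M$ be a median of $\psi$. If $\psi$ has mean zero, then
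$$\int\min(v_t,1-v_t)\,dt=\|\psi-M\|_1\ge\tfrac12\|\psi\|_1,$$
which gives Item 2. For Item 3, the functions $\psi^t=1_{\psi>t}-1_{\psi<-t}$ satisfy $\int_0^\infty V^+(\psi^t)\,dt=V^+(\psi)$ and $\int_0^\infty\|\psi^t\|_1\,dt=\|\psi\|_1$.
\end{proof}

The next lemma is a form of cut improvement \cite{AL}. It says that it is enough to guess a bounded function correlated with a good solution.

\begin{lemma}\label{lem_lp}
Given $g:X\to[-1,1]$, one can do the following in polynomial time.
\begin{enumerate}
\item Find $A$ with $|A|\le n/2$ such that $h(A)\le V(f)/\langle f,g\rangle$ for every $f$ of mean zero with $\langle f,g\rangle>0$.
\item If $G$ is not bipartite, find $L,R$ such that $b(L,R)\le V^+(f)/(2\langle f,g\rangle)$ for every $f$ with $\langle f,g\rangle>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Maximize $\langle\psi,g\rangle$ over $\psi$ of mean zero with $V(\psi)\le1$. This is a linear program, and it is bounded because $G$ is connected. The optimizer has $\|\psi\|_1\ge\langle\psi,g\rangle\ge\langle f,g\rangle/V(f)$, so Lemma \ref{lem_threshold} applies. For Item 2, maximize over all $\psi$ with $V^+(\psi)\le1$ instead.
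\end{proof}

\begin{lemma}\label{lem_trim}
Let $a_1,\dots,a_t\ge0$ be independent and identically distributed, with $\Pr(a_1\ge u)\le\rho/u$ for all $u>0$. Then
$$\E\Big(\sum_ia_i-\max_ia_i\Big)\le t\rho\,(2+\log t).$$
\end{lemma}

\begin{proof}
Let $B_u$ be the number of $i$ with $a_i\ge u$. The left side equals $\int_0^\infty\E(B_u-1)^+du$. The integrand is at most $\min\{t,\ t\rho/u,\ (t\rho/u)^2\}$. Use these three bounds on $[0,\rho]$, $[\rho,t\rho]$ and $[t\rho,\infty)$ respectively.
\end{proof}

\subsection{Results for abelian Cayley graphs}

First we record the tail bound for the spectral sample.

\begin{lemma}\label{lem_tail}
Let $\xi$ be the spectral sample of $A$. There is $\rho:S\to[0,\infty)$ with $\E_s\rho(s)=6\pi h(A)$ such that
\begin{equation}\label{eq_tail}
\Pr\big(\angle\xi(s)\ge u\big)\le\frac{\rho(s)}u\qquad\text{for all }s\in S,\ u>0.
\end{equation}
\end{lemma}

\begin{proof}
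Let $f=1_A$ have mean $v$, and put $\rho_0(y)=\|f-f_y\|_1/(2v)$. Then $\E_s\rho_0(s)=h(A)$. Because $f$ is an indicator, $\|f-f_y\|_2^2=\|f-f_y\|_1$. So Parseval's identity and the triangle inequality give, for every integer $j\ge1$,
$$\E\big(1-\operatorname{Re}\xi(js)\big)=\rho_0(js)\le j\rho_0(s).$$
We may assume $u\le\pi$. Let $J=\lceil2\pi/u\rceil\le3\pi/u$. If $u\le\theta\le\pi$, then
$$\Big|\sum_{j=1}^J\cos j\theta\Big|\le\frac1{\sin(\theta/2)}\le\frac\pi u\le\frac J2 .$$
Hence $\frac1J\sum_{j\le J}(1-\operatorname{Re}\xi(js))\ge\frac12$ whenever $\angle\xi(s)\ge u$. This average is non-negative and has expectation at most $J\rho_0(s)$. Markov's inequality now gives \eqref{eq_tail} with $\rho=6\pi\rho_0$.
\end{proof}

The following theorem is the main step of the paper.

\begin{theorem}\label{thm_array}
Let $k\ge1$ be an integer, let $K\ge16$, and put $\Lambda=\log n/\log K$. Suppose that a random character $\xi$ satisfies \eqref{eq_tail} and takes no value with probability greater than $1/(kK)$. Then
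$$\nu_{k+1}\le24\,\big(1+\log(9\Lambda)\big)\,\E_s\rho(s).$$
\end{theorem}

\begin{proof}
The hypothesis forces $kK\le n$, so $\Lambda\ge1$. Let $q=\lceil8\Lambda\rceil\le9\Lambda$. Let $\Xi=(\xi_{ij})$ be a $q\times q$ array of independent copies of $\xi$, and let $Z$ be the list of its $q$ row products and $q$ column products. Let $\Xi'=(\xi'_{ij})$ be a conditionally independent copy of $\Xi$ given $Z$. Then $\Xi'$ is also an array of independent copies of $\xi$. The array
$$\zeta_{ij}=\xi'_{ij}\,\overline{\xi_{ij}}$$
has all row and column products equal to the trivial character. We estimate $\sum_{i,j}\E N(\zeta_{ij})$ from both sides.

\medskip

For the lower bound, let $\mathcal B$ be a set of $k$ characters with the smallest values of $N$, and write $H$ for Shannon entropy. The variable $Z$ is a function of $\Xi'$ and takes at most $n^{2q}$ values. So
\begin{equation}\label{eq_ent1}
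\sum_{i,j}H(\xi'_{ij}\mid\xi_{ij})\ \ge\ H(\Xi'\mid\Xi)\ =\ H(\Xi'\mid Z)\ \ge\ q^2H(\xi)-2q\log n .
\end{equation}
Let $p$ be the law of $\xi$, and consider the transition kernel
$$Q(\chi,\chi')=\frac1{2k}\,1_{\chi'\overline\chi\in\mathcal B}+\frac12\,p(\chi').$$
We always have $\log(1/Q(\xi_{ij},\xi'_{ij}))\le\log2+\log(1/p(\xi'_{ij}))$. When $\zeta_{ij}\in\mathcal B$, this bound improves by $\log K$, because $1/k\ge Kp(\xi'_{ij})$. By Gibbs' inequality,
\begin{equation}\label{eq_ent2}
H(\xi'_{ij}\mid\xi_{ij})\le\E\log\frac1{Q(\xi_{ij},\xi'_{ij})}\le\log2+H(\xi)-\Pr(\zeta_{ij}\in\mathcal B)\log K .
\end{equation}
Comparing \eqref{eq_ent1} and \eqref{eq_ent2}, and using $K\ge16$ and $q\ge8\Lambda$, we get
$$\sum_{i,j}\Pr(\zeta_{ij}\in\mathcal B)\le\frac{q^2\log2+2q\log n}{\log K}\le\frac{q^2}2 .$$
Characters outside $\mathcal B$ have $N\ge\nu_{k+1}$, and therefore
\begin{equation}\label{eq_lower}
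\sum_{i,j}\E N(\zeta_{ij})\ge\frac{q^2}2\,\nu_{k+1}.
\end{equation}

\medskip

For the upper bound, fix $s\in S$ and write
$$x_{ij}=\angle\zeta_{ij}(s),\qquad a_{ij}=\angle\xi_{ij}(s),\qquad a'_{ij}=\angle\xi'_{ij}(s),\qquad T=\sum_{i,j}x_{ij}.$$
Since the row products of $\zeta$ are trivial, each $x_{ij}$ is at most the sum of the other entries in its row. Likewise it is at most the sum of the other entries in its column. These two sets of entries are disjoint, so $x_{ij}\le T/3$ for every cell.

Now delete a cell at which $a$ is largest and a cell at which $a'$ is largest. The remaining cells carry at least $T/3$, and on each of them $x_{ij}\le a_{ij}+a'_{ij}$. Thus
$$\frac T3\le\Big(\sum_{i,j}a_{ij}-\max_{i,j}a_{ij}\Big)+\Big(\sum_{i,j}a'_{ij}-\max_{i,j}a'_{ij}\Big).$$
Lemma \ref{lem_trim} applies to each bracket, with $t=q^2$, and gives $\E T\le12q^2(1+\log q)\rho(s)$. Averaging over $s$,
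$$\sum_{i,j}\E N(\zeta_{ij})\le12q^2(1+\log q)\,\E_s\rho(s).$$
Together with \eqref{eq_lower} this proves the theorem.
\end{proof}

For the opposite inequality we use the following result.

\begin{theorem}[Basu, Kothari, Meka and Tudose \cite{BKMT}]\label{thm_sparse}
For every abelian Cayley graph on $n\ge2$ vertices there are non-zero $y_1,\dots,y_D\in X$, with $D\le C\log n$, and weights $w_j>0$ such that for all $f$,
$$\tfrac12\,\E_s\|f-f_s\|_2^2\le\sum_jw_j\|f-f_{y_j}\|_2^2\le2\,\E_s\|f-f_s\|_2^2 .$$
\end{theorem}

Apply this to indicators and integrate over level sets. For every real $f$ we obtain
\begin{equation}\label{eq_sparse}
\tfrac12V(f)\le\sum_jw_j\|f-f_{y_j}\|_1\le2V(f).
\end{equation}
A uniformly random half circle $I$ separates $z$ from $z'$ with probability $\angle(z'\bar z)/\pi$. So averaging \eqref{eq_sparse} over the functions $f=1_I\circ\chi$ gives
\begin{equation}\label{eq_sparsechar}
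\sum_jw_j\,\angle\chi(y_j)\le2N(\chi).
\end{equation}

We can now prove our main result.

\begin{theorem}\label{thm_profile}
Let $G$ be a connected abelian Cayley graph on $n$ vertices. Let $k\ge1$ be an integer, let $K\ge16$, and put $\Lambda=\log n/\log K$.
\begin{enumerate}
\item If $kK\le n$, then $\nu_{k+1}\le C\log(2\Lambda)\,h_{1/(kK)}$.
\item If $2K\le k\le n$, then $h_{K/k}\le C\Lambda\,\nu_k$.
\end{enumerate}
In particular, if $0<\delta<\ep<1-\delta$ are fixed and $n$ is large, then
$$c\,\delta\,h_{n^{-\ep+\delta}}\le\nu_{\lceil n^\ep\rceil}\le C\log(2/\delta)\,h_{n^{-\ep-\delta}}.$$
\end{theorem}

\begin{proof}
For Item 1, take a set that achieves $h_{1/(kK)}$. Its spectral sample takes no value with probability greater than $1/(kK)$, so Lemma \ref{lem_tail} and Theorem \ref{thm_array} apply.

For Item 2, take $y_j$ and $w_j$ from Theorem \ref{thm_sparse}, and set
$$\ell_j=\frac{w_j\log K}{8\nu_k}.$$
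Let $z_1,\dots,z_D$ be independent integers with $\Pr(z_j=z)$ proportional to $e^{-|z|/\ell_j}$. Let $p$ be the density of $\sum_jz_jy_j$ with respect to the uniform measure on $X$, so that $\|p\|_1=1$. We show that $p$ is concentrated and varies slowly.

For $0\le\theta\le\pi$,
$$\E e^{i\theta z_j}=\Big(1+\frac{\sin^2(\theta/2)}{\sinh^2(1/2\ell_j)}\Big)^{-1}\ge\frac1{1+\ell_j^2\theta^2}\ge e^{-\ell_j\theta}.$$
By \eqref{eq_sparsechar}, every $\chi$ with $N(\chi)\le\nu_k$ therefore satisfies
$$\langle p,\chi\rangle\ge\exp\Big(-\sum_j\ell_j\,\angle\chi(y_j)\Big)\ge K^{-1/4}.$$
There are at least $k$ such characters, so $\|p\|_2^2\ge k/\sqrt K$.

Next, shifting $z_j$ by one changes its probability by a factor of at most $e^{1/\ell_j}$. Hence $p(x+y_j)$ and $p(x)$ are within that factor of each other for every $x$. The inequality $|a-b|\le\frac12(a+b)|\log(a/b)|$ gives
$$\|p^2-(p^2)_{y_j}\|_1\le\frac2{\ell_j}\|p\|_2^2 .$$
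By \eqref{eq_sparse},
$$V(p^2)\le4\|p\|_2^2\sum_j\frac{w_j}{\ell_j}=\frac{32D\nu_k}{\log K}\,\|p\|_2^2 .$$

Finally we truncate, as in \cite{GMT,ABS}. Let $a=\|p\|_2^2/4$ and $\psi=((p-a)^+)^2$. Then $V(\psi)\le V(p^2)$, and
$$\|\psi\|_1\ge\|p\|_2^2-2a=\tfrac12\|p\|_2^2 .$$
The support of $\psi$ has density at most $1/a\le4\sqrt K/k\le K/k$. By Lemma \ref{lem_threshold}, it contains a set of expansion at most $32D\nu_k/\log K\le C\Lambda\nu_k$.

For the last statement take $K=n^\delta$, with $k=\lceil n^\ep\rceil-1$ in Item 1 and $k=\lceil n^\ep\rceil$ in Item 2.
\end{proof}

\begin{remark}
All the numbers $\nu_k$ can be computed in polynomial time. So Theorem \ref{thm_profile} gives a polynomial-time constant-factor estimate of small-set expansion at every polynomial scale, with slack $n^{O(\delta)}$ in the size of the set.
\end{remark}

We turn to the Cheeger constant itself. The algorithm rests on a dichotomy: either a single character gives a nearly optimal cut, or the Fourier mass of a good cut lies on few characters.

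\begin{theorem}\label{thm_cheeger}
There is a deterministic algorithm which, given a connected abelian Cayley graph and an integer $m\ge1$, runs in time $n^{O(m)}$ and finds a set $A$ with $|A|\le n/2$ and
$$h(A)\le C\log\Big(2+\frac{\log n}{\log(16m)}\Big)\,h .$$
In particular, for each fixed $\ep\in(0,1]$ there is a $C\log(2/\ep)$-approximation in time $\exp(O(n^\ep))$.
\end{theorem}

\begin{proof}
The algorithm outputs the best of the following sets.
\begin{enumerate}
\item[(a)] For each non-trivial $\chi$, the set obtained from $\operatorname{Re}\chi$ by Item 2 of Lemma \ref{lem_threshold}.
\item[(b)] For each conjugation-invariant family of at most $16000m+1$ characters, and each $u$ in a $\frac1{40}$-net of the $L^2$ unit ball of the real functions in its span, the set obtained from $g=\operatorname{sign}u$ by Item 1 of Lemma \ref{lem_lp}.
\end{enumerate}
There are $n^{O(m)}$ families, and a grid gives nets of size $C^m$. This proves the bound on the running time. For non-trivial $\chi$ we have $V(\operatorname{Re}\chi)\le N(\chi)$ and $\|\operatorname{Re}\chi\|_1\ge\|\operatorname{Re}\chi\|_2^2\ge\frac12$. So step (a) finds a set of expansion at most $2\nu_2$.

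For the analysis we need a nearly optimal set that is balanced. Let $A_0$ achieve $h$ and have density $v_0$. Let $r=\lfloor1/(2v_0)\rfloor$, so that $\frac14\le rv_0\le\frac12$. Choose $r$ translates of $A_0$ one at a time. The union so far has density at most $\frac12$, so by averaging each new translate can be chosen to add density at least $v_0/2$. The final union $B$ has density $v\in[\frac18,\frac12]$, and
$$V(1_B)\le rV(1_{A_0})=2rv_0h\le h .$$
In particular $h(B)\le4h$. Let $\xi$ be the spectral sample of $B$. Call $\chi$ \emph{heavy} if $\Pr(\xi=\chi)>1/(16000m)$, and \emph{light} otherwise.

Suppose first that $\xi$ is light with probability at least $10^{-3}$. Conditioned on being light, $\xi$ takes no value with probability greater than $1/(16m)$, and it satisfies \eqref{eq_tail} with $10^3\rho$ in place of $\rho$. Theorem \ref{thm_array} with $k=1$ and $K=16m$ gives
$$\nu_2\le C\log\Big(2+\frac{\log n}{\log(16m)}\Big)\,h,$$
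so step (a) succeeds.

Otherwise, the projection of $1_B$ onto the light characters has squared norm at most $10^{-3}v<1/40^2$. There are fewer than $16000m$ heavy characters, and they form a conjugation-invariant family. Let $f=1_B-v$. Using the heavy characters together with the trivial one, step (b) considers some $u$ with $\|f-u\|_1\le\|f-u\|_2\le\frac1{20}$. For $g=\operatorname{sign}u$,
$$\langle f,g\rangle\ge\|u\|_1-\tfrac1{20}\ge\|f\|_1-\tfrac1{10}=2v(1-v)-\tfrac1{10}>\tfrac1{10}.$$
Since $V(f)\le h$, Lemma \ref{lem_lp} returns a set of expansion at most $10h$.

For the last statement take $m=\lceil n^{\ep/2}\rceil$.
\end{proof}

This dichotomy does not carry over to $\beta$. There we need characters that are close to $-1$ on $S$, and the quotient of two of them is close to $+1$. Instead we localize an optimal solution to a box built from the sparsifier, where it has a short approximate description.

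\begin{theorem}\label{thm_beta}
For each fixed $\ep\in(0,1]$ there is a deterministic algorithm which, given a connected non-bipartite abelian Cayley graph, runs in time $\exp(O(n^\ep))$ and finds $L,R$ with
$$b(L,R)\le C\ep^{-1}\log(2/\ep)\,\beta .$$
\end{theorem}

\begin{proof}
We first show that some $f:X\to\{\pm1\}$ has $V^+(f)\le4\beta$. Let $f^0=1_L-1_R$ for a pair achieving $\beta$. Take independent uniform translates $f^1,f^2,\dots$ of $f^0$, and let $f(x)$ be the first non-zero value among $f^1(x),f^2(x),\dots$. Consider the first translate that is non-zero at $x$ or at $x+s$. If it takes opposite values at these two points, then so does $f$. Hence
$$\Pr\big(f(x)=f(x+s)\big)\le\frac{\|f^0+f^0_s\|_1}{\|f^0\|_1},$$
and $\E V^+(f)\le4\beta$. Fix an $f$ with $V^+(f)\le4\beta$.

Let $X'=X\times\Z_2$ with generators $S\times\{1\}$, and let $V'$ be the functional $V$ of this Cayley graph. Call a function on $X'$ \emph{odd} if it changes sign under translation by $(0,1)$. Restriction to $X\times\{0\}$ identifies odd functions with functions on $X$. It preserves norms and inner products, and it turns $V'$ into $V^+$. Let $F$ be the odd extension of $f$.

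\medskip

The algorithm first finds $y_j$ and $w_j$ as in Theorem \ref{thm_sparse} for $X'$. For a given choice of the $y_j$, the conditions on the weights are linear inequalities, two for each character. So exhaustive search takes time $n^{O(\log n)}$. Summing these inequalities over the characters gives $\sum_jw_j\le2$. Since $1/(dn)\le\beta\le1$, we may also assume that we know a power of two $b$ with $\beta\le b<2\beta$, by trying all of them. Put $\rho_j=\|F-F_{y_j}\|_1$. By \eqref{eq_sparse},
\begin{equation}\label{eq_rho}
\sum_jw_j\rho_j\le8\beta .
\end{equation}

Let $\delta\le\frac14$ be a parameter to be chosen below. Let $\ell_j$ be the least number among $1,2,4,\dots$ with $\ell_j\ge\delta Dw_j/b$. Define
$$\Omega=\prod_{j=1}^D\{0,\dots,\ell_j-1\},\qquad \pi:\Omega\to X',\quad\pi(z)=\sum_jz_jy_j .$$
The box $\Omega$ has $n^{O(\log n)}$ points. Give each factor its Haar basis, in which the constant function has level $0$ and there are $2^{a-1}$ functions of level $a$ for $1\le a\le\log_2\ell_j$. Let $W\subseteq L^2(\Omega)$ be spanned by the products of Haar functions whose levels $a_1,\dots,a_D$ sum to at most $M=2^{13}\delta D$. Then
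$$\dim W\le\delta^{-M}\Big(1+\sum_{a\ge1}2^{a-1}\delta^a\Big)^D\le\exp\big(C\delta\log(1/\delta)\,D\big).$$
Because $D\le C\log n$, the choice $\delta=c\ep/\log(2/\ep)$ makes $\dim W\le n^\ep$.

For each $\Phi$ in a $\frac18$-net of the unit ball of $W$, the algorithm computes an odd function $g:X'\to[-1,1]$ that maximizes $\langle g\circ\pi,\Phi\rangle$. This amounts to choosing one sign for each point of $X$. It then applies Item 2 of Lemma \ref{lem_lp} to $g$, and finally outputs the best pair found. The total time is $\exp(O(n^\ep))$.

\medskip

For the analysis, choose $x\in X'$ uniformly and let $\Phi^x=F_x\circ\pi$. This function has norm $1$, so its squared Haar coefficients, averaged over $x$, define a distribution on the levels $(a_1,\dots,a_D)$.

Let $0\le a<\log_2\ell_j$. Obtain $z'$ from a uniform $z\in\Omega$ by resampling $z_j$ within its dyadic block of length $\ell_j2^{-a}$. Since $F$ takes the values $\pm1$,
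$$\Pr(a_j>a)=\tfrac12\E\,|\Phi^x(z)-\Phi^x(z')|^2=\E\,\|F-F_{(z_j-z'_j)y_j}\|_1\le2^{-a}\ell_j\rho_j .$$
So $\E a_j\le2\ell_j\rho_j$. If $\ell_j=1$ then $a_j=0$, and otherwise $\ell_j<2\delta Dw_j/b$. By \eqref{eq_rho}, $\E\sum_ja_j\le32\delta D=M/256$. Thus the squared distance from $\Phi^x$ to $W$ has mean at most $1/256$. With probability at least $\frac34$,
\begin{equation}\label{eq_close}
\operatorname{dist}(\Phi^x,W)\le\tfrac18 .
\end{equation}

Let $p$ be the density of $\pi(z)$ on $X'$, for $z$ uniform in $\Omega$. Then $\|p-p_{y_j}\|_1\le2/\ell_j$, and
$$\sum_jw_j\|F_xp-(F_xp)_{y_j}\|_1\le\frac{2b}\delta+\sum_jw_j\big\langle p,\,|F_x-F_{x+y_j}|\big\rangle .$$
By \eqref{eq_rho}, the last sum has mean at most $8\beta$ over $x$. So by Markov's inequality and \eqref{eq_sparse}, with probability at least $\frac34$,
\begin{equation}\label{eq_smooth}
V'(F_xp)\le\frac{4b}\delta+64\beta\le\frac{C\beta}\delta .
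\end{equation}

Fix an $x$ for which both \eqref{eq_close} and \eqref{eq_smooth} hold. Some net point $\Phi$ has $\|\Phi-\Phi^x\|_1\le\frac14$. Let $g$ be the function computed from this $\Phi$. Since $F_x$ is odd and bounded by $1$, it competes with $g$, and
$$\langle g,F_xp\rangle=\langle g\circ\pi,\Phi^x\rangle\ge\langle g\circ\pi,\Phi\rangle-\tfrac14\ge\langle\Phi^x,\Phi\rangle-\tfrac14\ge\tfrac12 .$$
Replacing $F_xp$ by its odd part leaves this inner product unchanged and does not increase $V'$. By \eqref{eq_smooth} and Lemma \ref{lem_lp}, the algorithm finds $L,R$ with $b(L,R)\le C\beta/\delta$.
\end{proof}

\begin{remark}
For a partition $X=L\cup R$, the ratio $b(L,R)$ is the fraction of edges left uncut. The first paragraph of the proof turns any pair $L,R$ into a random partition that leaves on average at most a fraction $2b(L,R)$ uncut. So Theorem \ref{thm_beta} also approximates the least number of edges whose removal makes $G$ bipartite.
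\end{remark}

\subsection{Examples}

The two ends of the Cheeger range are reflected in the numbers $\nu_k$. On the cycle, $\nu_k\asymp k/n\asymp\sqrt{1-\lambda_k}$ for $k\ge2$, and $h_v=1/\lfloor vn\rfloor$. On the hypercube, $\nu_k=\frac\pi2(1-\lambda_k)$. The hypercube also shows that Theorem \ref{thm_profile} needs some dependence on $\Lambda$.

\begin{example}\label{ex_cube}
In Item 2 of Theorem \ref{thm_profile}, the factor $C\Lambda$ cannot be replaced by $o(\log\Lambda)$.
\end{example}

\begin{proof}
Let $X=\Z_2^d$ with its standard generators. Take $1\le j\le d/2$, $k=\binom dj$ and $K=\sqrt k$, with $d$ large. Then $\nu_k\le\pi j/d$. Since $k\ge(d/j)^j$, we have $\Lambda\le2d/j$. The edge-isoperimetric inequality for the cube states that $h_v\ge\log_2(1/v)/d$. Hence
$$h_{K/k}\ge\frac j{2d}\log_2\frac dj\ge\frac1{2\pi}\log_2\Big(\frac\Lambda2\Big)\,\nu_k ,$$
and $\Lambda\to\infty$ as $d/j\to\infty$.
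\end{proof}

The proof of Theorem \ref{thm_array} works without change when $\E_s$ is the average over any probability measure on $S$. In that generality the theorem is sharp.

\begin{example}\label{ex_tight}
For arbitrarily large $\Lambda$ there are a weighted abelian Cayley graph and a random character satisfying the hypotheses of Theorem \ref{thm_array}, with $k=1$, for which $\nu_2\ge c\log\Lambda\cdot\E_s\rho(s)$.
\end{example}

\begin{proof}
Let $m=2^J\ge16$ and $X=\Z_m^m$. Let the coordinates of the random generator $s$ be independent. Each equals $\pm2^j$, with a uniform sign, with probability $2^{-j-2}$ for $0\le j<J$, and is $0$ otherwise. (The atom at $s=0$ only adds loops.) Let $\xi$ be a uniformly random coordinate character. With $K=m$ we have $\Lambda=m$.

Let $\phi_j$ be the fraction of coordinates with $|s_i|\ge2^j$. Then \eqref{eq_tail} holds with $\rho(s)=\frac{2\pi}m\max_j2^j\phi_j$. Now $\phi_j$ has mean at most $2^{-j}$ and variance at most $2^{-j}/m$. So
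$$\E_s\rho(s)\le\frac{2\pi}m\Big(1+\sum_{j<J}2^{(j-J)/2}\Big)\le\frac{8\pi}m .$$

Let $\chi$ be non-trivial, with frequency $a$ in some coordinate $l$, where $1\le|a|\le m/2$. Obtain $s'$ from $s$ by resampling that coordinate. Since $\Pr(s'_l=0)\ge\frac12$,
$$2N(\chi)\ge\E\,\angle\chi(s-s')\ge\tfrac12\E\,\angle e^{2\pi ias_l/m}.$$
Each $j$ with $2^j|a|\le m/2$ contributes $\pi|a|/(2m)$ to the last expectation. There are $J-\lceil\log_2|a|\rceil$ such $j$, and $|a|\,(J-\lceil\log_2|a|\rceil)\ge J$. Therefore $\nu_2\ge\pi J/(8m)$.
\end{proof}

\section{Open Questions}

\begin{itemize}
\item We have seen that $h\le2\nu_2$. Is $h\ge c\,\nu_2$ for every abelian Cayley graph? This would answer Trevisan's question, and would extend Theorem \ref{thm_profile} to the Cheeger constant itself. By the proof of Theorem \ref{thm_cheeger}, in a sequence of counterexamples the nearly optimal balanced cuts would have almost all their Fourier mass on $n^{o(1)}$ characters. Example \ref{ex_tight} shows that a proof must use more about sets than the tail bound \eqref{eq_tail}.

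\item The corresponding guess for the bipartiteness constant is $\beta\asymp\min_\chi\E_s\angle(-\chi(s))$. Short of this, can the factor in Theorem \ref{thm_beta} be reduced to $O(\log(2/\ep))$?

\item The best factor in Item 2 of Theorem \ref{thm_profile} lies between $c\log\Lambda$ and $C\Lambda$. What is its order?

\item Both halves of Theorem \ref{thm_profile} use commutativity, and the eigenvalue bounds of \cite{MRT,HL,Saha} do not. Is there a substitute for $\nu_k$, defined from irreducible representations, that determines the isoperimetric profile for a wider class of Cayley graphs?
\end{itemize}

\end{document}
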